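\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{defi}[Theorem]{Definition}
\newtheorem*{prob}{Question}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{thrmc}{Theorem C}
\newtheorem*{thrmd}{Theorem D}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}

\title{Packings and full fillings by pin-ellipsoids via rational blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when a disjoint union of pin-ellipsoids embeds symplectically in $\C P^2$. The answer is a lattice point count, obtained from the symplectic rational blow-up. We deduce that each Markov staircase is followed by only finitely many steps, and that $E_{p,q}(\alpha,\beta)$ is obstructed only by volume once $\alpha\geq 4$. This answers a question of Adaloglou, Brendel, Evans, Hauber and Schlenk. We also show that thin pin-ellipsoids fully fill every symplectic rational manifold that contains the corresponding Lagrangian pinwheel.
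\end{abstract}

\section*{Introduction}

A pin-ellipsoid $E_{p,q}(\alpha,\beta)$ is a standard neighbourhood of the Lagrangian pinwheel $L_{p,q}$. It is a rational homology ball of volume $p^2\alpha\beta/2$. For $p=1$ it is an ordinary ellipsoid, and for $p=2$ it is a neighbourhood of the zero section of $T^*\R P^2$. We study how large such neighbourhoods can be inside $\C P^2$, normalized so that a line has area $1$.

Evans--Smith \cite{ES} showed that the pinwheels of $\C P^2$ are governed by the Markov equation $p_1^2+p_2^2+p_3^2=3p_1p_2p_3$. Adaloglou--Brendel--Evans--Hauber--Schlenk \cite{ABEHS} then posed the problem of finding the set
\[\A_{p,q}=\{(\alpha,\beta)\in\R^2_{>0}: E_{p,q}(\alpha,\beta)\text{ embeds symplectically in }\C P^2\},\]
together with the packing problem for several pin-ellipsoids. They proved that in the square $(0,\sigma_p)^2$, where $\sigma_p=\frac12\big(3+\sqrt{9-4/p^2}\big)$, the set $\A_{p,q}$ is an infinite staircase, and they solved the packing problem for two pin-balls. Outside the square they knew $\A_{p,q}$ only for $p=1$, from McDuff--Schlenk \cite{MS}. Later work treats non-squeezing for pin-balls \cite{ABH} and a staircase for the $A_1$-singularity \cite{AH}.

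Our method comes from Adaloglou \cite{Ad}, who builds on Shevchishin--Smirnov \cite{SS}. The rational blow-up trades disjoint pinwheels for chains of symplectic spheres in a manifold that is still rational. Areas of exceptional classes then give obstructions. When these vanish, one finds a symplectic form with the required periods and blows down again. In \cite{Ad} there are finitely many exceptional classes, which can be listed. Here there are infinitely many, and the chains are arbitrarily long. We handle them by attaching a Newton polygon to each class and computing its index with Pick's theorem.

Fix a Markov triple $(p_1,p_2,p_3)$, put $D=p_1p_2p_3$, and let $q_k\equiv 3p_{k+1}p_{k+2}^{-1} \pmod{p_k}$, with indices taken mod $3$. To allow ordinary ellipsoids as well, put $p_k=q_k=1$ for $k\geq4$. For $n\in\Z$ define
\begin{align*}
R(n)&=\#\{x\in\Z^3_{\geq0}: p_1^2x_1+p_2^2x_2+p_3^2x_3=n\},\\
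S_k(n)&=\{(i,j)\in\Z^2_{\geq0}: p_{k+2}^2\,i+p_{k+1}^2\,j\equiv n \pmod{p_k^2}\},
\end{align*}
where the congruence is void for $k\geq 4$. Given $\alpha_k,\beta_k>0$, let $c^{k,n}_0\leq c^{k,n}_1\leq\cdots$ be the numbers $\alpha_ki+\beta_kj$ with $(i,j)\in S_k(n)$, listed with repetitions.

\begin{thrma}[= Theorem \ref{criterion}]
Let $I$ be a finite non-empty set of positive integers. The union $\bigsqcup_{k\in I}E_{p_k,q_k}(\lambda\alpha_k,\lambda\beta_k)$ embeds symplectically in $\C P^2$ for every $\lambda<1$ if and only if
\[\sum_{k\in I}c^{k,n}_{l_k}\leq \frac nD\]
whenever $\sum_{k\in I}l_k<R(n)$ and $n$ is divisible by $p_k$ for all $k\notin I$.
\end{thrma}

By \cite[Theorem 1.2]{ES}, every collection of pin-ellipsoids that can be embedded at some scale has this form, up to the symmetry $E_{p,q}(\alpha,\beta)\cong E_{p,p-q}(\beta,\alpha)$. So Theorem A solves both the embedding problem and the packing problem of \cite{ABEHS}.

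In the next two theorems $(p,q)=(p_1,q_1)$, with $p\geq2$ and $0<q<p$. The first answers the question in \cite{ABEHS} about full fillings, with a threshold that does not depend on $p$.

\begin{thrmb}[= Theorem \ref{four}]
If $\max\{\alpha,\beta\}\geq4$, then $E_{p,q}(\alpha,\beta)$ embeds symplectically in $\C P^2$ if and only if $p^2\alpha\beta<1$.
\end{thrmb}

The number $4$ cannot be replaced by $3.74$. Between the staircase and this threshold we have the following picture.

\begin{thrmc}[= Theorems \ref{firststep} and \ref{finite}]
Let $\kappa=10p^2-pq$. For $\sigma_p\leq\alpha\leq\kappa/(3p^2)$, the upper boundary of $\A_{p,q}$ is
\[\beta=\max\{3-\alpha,\ 3/\kappa\}.\]
Over the whole range $\alpha\geq\sigma_p$, it consists of finitely many line segments and arcs of the curve $p^2\alpha\beta=1$.
\end{thrmc}

The remaining steps are specified by Theorem A; we do not give a closed formula for them. Finally, full fillings are not special to $\C P^2$.

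\begin{thrmd}[= Theorem \ref{stability}]
Let $(X,\omega)$ be a symplectic rational manifold that contains a Lagrangian $L_{p,q}$. If $\max\{\alpha,\beta\}$ is large enough, then $E_{p,q}(\alpha,\beta)$ embeds symplectically in $X$ if and only if $p^2\alpha\beta<[\omega]^2$.
\end{thrmd}

For ordinary ellipsoids these statements have well-known counterparts, which served as our models. Theorem A then reduces to McDuff's criterion \cite{Mc2}, and Theorem D is due to Buse--Hind \cite{BH} for rational classes and to Edtmair \cite{Ed} in general. The finiteness in Theorem C parallels \cite{MS,CGHMP}. Lattice polygons appear in the same spirit in the study of ECH capacities of toric domains \cite{CG,CW}, and Trejos \cite{Tr} computes these capacities for concave domains with lens space boundary.

Section \ref{s1} collects what we need about the rational blow-up and describes its homology classes. Section \ref{s2} proves a necessary and a sufficient condition for embeddings, and from them Theorems D and A. Section \ref{s3} contains the lattice point counts that give Theorems B and C.

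\section{Recollections}\label{s1}

\subsection{Pin-ellipsoids and the rational blow-up/down}\label{blowup}

We follow \cite{ABEHS,Ev}, in coordinates that suit lattice point counting. Let $1\leq q\leq p$ be coprime and let
\[M=\{(i,j)\in\Z^2: i+(pq-1)j\equiv0\pmod{p^2}\}.\]
The quadrant $\R^2_{\geq0}$, with the integral affine structure given by $M$, is the moment image of the quotient singularity $\frac1{p^2}(1,pq-1)$. Inserting a node on the diagonal, with a cut running to the origin, gives an almost toric diagram of the rational homology ball $B_{p,q}$. The node can be slid as close to the origin as we like.

\begin{defi}
The pin-ellipsoid $E_{p,q}(\alpha,\beta)$ is the part of $B_{p,q}$ lying over the triangle $\alpha x+\beta y\leq p^2\alpha\beta$.
\end{defi}

The map $(s,t)\mapsto(p^2t-(pq-1)s,\,s)$ takes the diagram of \cite{ABEHS} to this one. As in \cite{ABEHS}, an embedding of a pin-ellipsoid is defined on a neighbourhood of it. Every Lagrangian $L_{p,q}$ has a small pin-ellipsoid as a neighbourhood \cite{Kh}.

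A \emph{Newton polygon} is a closed convex polygon $Q\subset\R^2_{\geq0}$ with bounded complement in the quadrant. The quadrant itself is allowed. The compact edges of $Q$ form a broken line $\Gamma_Q$ from $(x_Q,0)$ to $(0,y_Q)$. We write $a(Q)$ for $p^{-2}$ times the Euclidean area of the complement, and we put
\[v_Q(\alpha,\beta)=\min_Q(\alpha x+\beta y),\qquad \Delta(\alpha,\beta)=\{(x,y)\in\R^2_{\geq0}:\alpha x+\beta y\geq p^2\alpha\beta\}.\]

A \emph{fan} will mean a smooth subdivision of the dual quadrant by primitive vectors $\nu_1,\dots,\nu_r\in M^*$. We call $Q$ \emph{adapted} to the fan if every compact edge is normal to some $\nu_s$. Let $\ell_s(Q)\geq0$ be the affine length of the edge normal to $\nu_s$, and let $\ell(Q)=\sum_s\ell_s(Q)$. We call $Q$ \emph{strictly adapted} if all $\ell_s(Q)$ are positive. Finitely many polygons with rational slopes are always adapted to a common fan. Taking the Minkowski sum with a small strictly adapted polygon then makes any of them strictly adapted.

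Let $P$ be strictly adapted, and suppose that a neighbourhood of the part of $B_{p,q}$ outside $P$ is embedded in $(X,\omega)$. A symplectic cut along $\Gamma_P$ replaces this part by a chain of symplectic spheres $C_1,\dots,C_r$ of areas $\ell_s(P)$. This is the rational blow-up of \cite{Kh}, followed by ordinary blow-ups if the fan is not minimal. We call it the \emph{blow-up along $P$}.

Conversely, take a chain of symplectic spheres with these self-intersections and areas, meeting transversely and positively. After an isotopy the intersections are orthogonal \cite{Go}, and the chain then has the standard toric neighbourhood \cite{Sy}. It can therefore be blown down, and the result contains the part of $B_{p,q}$ outside $P$. The diffeomorphism type of the blow-down does not depend on the gluing, because diffeomorphisms of the boundary lens space extend over the rational ball \cite{Pa}.

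\subsection{Curves and forms on rational manifolds}

A symplectic $4$-manifold is \emph{rational} if it is $S^2\times S^2$ or a blow-up of $\C P^2$. By Park--Shin \cite{PS}, a rational blow-up of a rational manifold is rational. We identify homology with cohomology. An integral class is \emph{$J$-effective} if it is a sum, possibly empty, of classes of $J$-holomorphic curves.

\begin{Theorem}\label{facts}
Let $(Y,\Omega)$ be rational, with canonical class $K_Y$.
\begin{enumerate}
\item[(a)] \emph{(\cite{Ta,LL1})} Let $J$ be compatible with $\Omega$. If $B\in H^2(Y;\Z)$ satisfies $B^2-K_Y\cdot B\geq0$, then $B$ or $K_Y-B$ is $J$-effective. Every class of a symplectic exceptional sphere is $J$-effective.
\item[(b)] \emph{(\cite{LL2,Mc1})} A real class of positive square that is positive on $[\Omega]$ and on all symplectic exceptional spheres contains a symplectic form deformation equivalent to $\Omega$. Cohomologous symplectic forms on $Y$ are diffeomorphic.
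\item[(c)] \emph{(\cite[Theorem 1.3]{DLW})} Let $V$ be a normal crossing configuration of embedded surfaces, holomorphic for some $\Omega$-compatible $J$. Let $\Omega'$ be deformation equivalent to $\Omega$, with positive area on each component of $V$. Then $V$ is smoothly isotopic to a configuration of the same kind for $\Omega'$.
\end{enumerate}
\end{Theorem}

\subsection{Homology classes in the blow-up}

We identify $\Z^2/M$ with $\Z/p^2$ by $(i,j)\mapsto i+(pq-1)j$, so that $(1,1)$ corresponds to $pq$. For a coset $\rho\in\Z^2/M$, a \emph{$\rho$-polygon} is a Newton polygon with vertices in $\rho$. For such a polygon $Q$, let $m(Q)$ be the number of points of $\rho$ that lie in the quadrant but not in $Q$. Let $(x_\rho,0)$ and $(0,y_\rho)$ be the first points of $\rho$ on the two axes, so that $0\leq x_\rho,y_\rho<p^2$. Put $\delta_\rho=1$ if $\rho=0$, and $\delta_\rho=0$ otherwise.

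The next lemma introduces the usual local correction term of orbifold Riemann--Roch, in an elementary form.

\begin{lemma}\label{pick}
The number
\[\varepsilon(\rho)=m(Q)-a(Q)-\frac{x_Q+y_Q}{2p^2}+\frac{\ell(Q)}2\]
is the same for all $\rho$-polygons $Q$. Moreover,
\begin{equation}\label{shift}
\varepsilon(\rho)-\varepsilon(\rho-pq)=1-\delta_\rho-\frac{x_\rho+y_\rho}{p^2}\equiv\frac{q\rho}p\pmod\Z,
\end{equation}
and $\varepsilon(\rho)=0$ when $p$ divides $\rho$.
\end{lemma}

\begin{proof}
It is enough to compare $Q$ with a $\rho$-polygon $Q'\subset Q$ for which $\Gamma_{Q'}$ is disjoint from $\Gamma_Q$. The region between the two broken lines has
\[b=\ell(Q)+\ell(Q')+(x_{Q'}-x_Q+y_{Q'}-y_Q)/p^2\]
points of $\rho$ on its boundary. Of these, $\ell(Q')+1$ lie in $Q'$. Pick's theorem gives $m(Q')-m(Q)=a(Q')-a(Q)+b/2-\ell(Q')$, which is the first claim.

Now let $Q$ be a $(\rho-pq)$-polygon. Form a $\rho$-polygon $Q'$ from $Q+(1,1)$ by adding two edges that run to distant points $(x',0)$ and $(0,y')$ of $\rho$. Then $\ell(Q')=\ell(Q)+2$, and
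\[a(Q')=a(Q)+\frac{x'+y'+x_Q+y_Q}{2p^2},\qquad m(Q')=m(Q)+\frac{x'-x_\rho+y'-y_\rho}{p^2}-\delta_\rho.\]
This gives the equality in (\ref{shift}). The congruence holds because $x_\rho\equiv\rho$ and $y_\rho\equiv-(pq+1)\rho$ modulo $p^2$.

If $p$ divides $\rho$, then $x_\rho+y_\rho=(1-\delta_\rho)p^2$, so the difference in (\ref{shift}) vanishes. Taking $Q$ to be the quadrant shows $\varepsilon(0)=0$. The last claim follows, since $pq$ generates the multiples of $p$ in $\Z/p^2$.
\end{proof}

Let $(X,\omega)$ be rational, with canonical class $K$, and let $E_k$ be finitely many disjoint pin-ellipsoids in $X$ of types $(p_k,q_k)$. Let $Z$ be the complement of their interiors, and put $\Lambda=H^2(Z;\Z)$. Shrinking the $E_k$ does not change $\Lambda$. Since $H^2(Z;\R)=H^2(X;\R)$, each $A\in\Lambda$ has a square, a product with $K$, and an area
\[T(A)=A\cdot[\omega].\]
A line bundle on the lens space $\partial E_k$ is a character of its fundamental group. We label the character of the monomial $z_1^iz_2^j$ by $(i,j)$. Thus $A$ restricts to a coset $\rho_k(A)\in\Z^2/M_k$, and $\rho_k(-K)$ is the coset of $(1,1)$. Define
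\[\chi(A)=1+\tfrac12(A^2-K\cdot A)+\sum_k\varepsilon_k(\rho_k(A)).\]

Let $(Y,\Omega)$ be the blow-up of $X$ along polygons $P_k$. Then $H^2(Y;\R)$ is the orthogonal sum of $H^2(X;\R)$ and the spans of the chains. For a polygon $Q$ adapted to the fan of one of the chains, put
\[[Q]=-\sum_s\big(\min_Q\nu_s\big)\,C_s.\]
This class is linear with respect to Minkowski sums. The relations $\nu_{s-1}+\nu_{s+1}+C_s^2\,\nu_s=0$, in which $\nu_0$ and $\nu_{r+1}$ are the two coordinate functions, give $[Q]\cdot C_s=\ell_s(Q)$. In particular
\[[\Omega]=[\omega]+\sum_k[P_k].\]
The component of $K_Y$ along a chain is $\sum_s(\nu_s(1,1)-1)C_s$. If $e_s\in M$ is the primitive edge vector pointing to the left, then $\nu_s(u)=\det(u,e_s)/p^2$, and $\sum_s\ell_s(Q)e_s=(-x_Q,y_Q)$. It follows that
\begin{equation}\label{products}
[Q]^2=-2a(Q),\qquad K_Y\cdot[Q]=\frac{x_Q+y_Q}{p^2}-\ell(Q),\qquad [\Delta(\alpha,\beta)]\cdot[Q]=-v_Q(\alpha,\beta),
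\end{equation}
provided, in the last formula, that $\Delta(\alpha,\beta)$ is adapted. Since $[P]\cdot[Q]=-\sum_s\ell_s(Q)\min_P\nu_s$, we also have
\begin{equation}\label{mono}
[P]\cdot[Q]\leq-v_Q(\alpha,\beta)\qquad\text{for adapted }P\subset\Delta(\alpha,\beta).
\end{equation}

\begin{lemma}\label{classes}
The integral classes on $Y$ that are non-negative on all spheres of the chains are exactly the classes $B=A+\sum_k[Q_k]$, where $A\in\Lambda$ and each $Q_k$ is an adapted $\rho_k(A)$-polygon. For such a class,
\[1+\tfrac12(B^2-K_Y\cdot B)=\chi(A)-\sum_km(Q_k).\]
In particular, $\chi$ takes integer values on $\Lambda$.
\end{lemma}

\begin{proof}
A neighbourhood $N$ of a chain is a toric resolution of the quotient singularity. A line bundle on $N$ is determined by its degrees on the $C_s$, and these are arbitrary integers. If they are non-negative, they are the edge lengths of a unique Newton polygon $Q$, whose vertices lie in a single coset $\rho$. The bundle is then the toric bundle generated by the monomials in $Q\cap\rho$. It has class $[Q]$ and restricts to $\rho$ on $\partial N$.

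As $H^1(\partial N;\Z)=0$, the first claim follows from the Mayer--Vietoris sequence. The formula follows from (\ref{products}) and the definition of $\varepsilon$. Every $A$ occurs for a suitable choice of fans, so $\chi(A)\in\Z$.
\end{proof}

We call a tuple $(A,(Q_k))$ \emph{exceptional} if $B^2=K_Y\cdot B=-1$. By (\ref{products}), this does not depend on the fans. An exceptional tuple has $\sum_km(Q_k)=\chi(A)-1$.

\section{Pin-ellipsoids in symplectic rational manifolds}\label{s2}

\subsection{In a general rational manifold.}

We first use the blow-up to obstruct embeddings.

\begin{proposition}\emph{(Necessity)}\label{nec}
Suppose that the $E_k=E_{p_k,q_k}(\alpha_k,\beta_k)$ are disjointly embedded in a rational manifold $(X,\omega)$. Let $A\in\Lambda$ satisfy $T(A)>K\cdot[\omega]$, and let $Q_k$ be $\rho_k(A)$-polygons with $\sum_km(Q_k)<\chi(A)$. Then
\begin{equation}\label{ineq}
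\sum_kv_{Q_k}(\alpha_k,\beta_k)\leq T(A).
\end{equation}
\end{proposition}

\begin{proof}
By shrinking the $E_k$ and passing to the limit, we may assume that the ratios $\alpha_k/\beta_k$ are rational. Choose fans to which $Q_k$ and $\Delta(\alpha_k,\beta_k)$ are adapted. Blow up along strictly adapted polygons $P_k\subset\Delta(\alpha_k,\beta_k)$ that are close to $\Delta(\alpha_k,\beta_k)$. On the resulting rational manifold $(Y,\Omega)$, choose a compatible $J$ for which the chains are holomorphic.

The class $[\omega]$ vanishes on the chains, and it equals $[\Omega]$ plus a positive combination of their spheres. By positivity of intersections, it is non-negative on every $J$-curve. Let $B=A+\sum_k[Q_k]$. Since $[\omega]\cdot(K_Y-B)=K\cdot[\omega]-T(A)<0$, the class $K_Y-B$ is not $J$-effective. Lemma \ref{classes} gives $B^2-K_Y\cdot B\geq0$, so $B$ is $J$-effective by Theorem \ref{facts}(a). Using (\ref{mono}),
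\[0\leq[\Omega]\cdot B\leq T(A)-\sum_kv_{Q_k}(\alpha_k,\beta_k).\qedhere\]
\end{proof}

For the converse we blow up small pin-ellipsoids, change the symplectic form, and blow down.

\begin{proposition}\emph{(Sufficiency)}\label{suf}
Let the rational manifold $(X,\omega)$ contain disjoint copies of $E_{p_k,q_k}(2\eta,2\eta)$, and use them to define $\Lambda$. Let $\alpha_k,\beta_k>0$ satisfy $\sum_kp_k^2\alpha_k\beta_k\leq[\omega]^2$. Assume that (\ref{ineq}) holds for every exceptional tuple with
\[T(A)\geq\sum_kv_{Q_k}(\eta,\eta).\]
Then $\bigsqcup_kE_{p_k,q_k}(\lambda\alpha_k,\lambda\beta_k)$ embeds symplectically in $X$ for every $\lambda<1$.
\end{proposition}

\begin{proof}
The hypotheses survive a decrease of the $\alpha_k$, so we may assume that the ratios $\alpha_k/\beta_k$ are rational. Choose fans to which $\Delta_k=\Delta(\alpha_k,\beta_k)$ and $\Delta(\eta,\eta)$ are adapted. Let $(Y,\Omega)$ be the blow-up along strictly adapted polygons $P_k\subset\Delta(\eta,\eta)$ that are close to $\Delta(\eta,\eta)$. Consider the class
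\[\Omega_0=[\omega]+\sum_k[\Delta_k].\]
Its square is $[\omega]^2-\sum_kp_k^2\alpha_k\beta_k\geq0$. Both $\Omega_0$ and $[\Omega]$ pair positively with $[\omega]$, so $\Omega_0$ lies in the closure of the component of the positive cone that contains $[\Omega]$.

Choose $J$ generic among the compatible almost complex structures for which the chains are holomorphic. We claim that $\Omega_0$ is non-negative on every irreducible $J$-curve. This is clear for the spheres of the chains. Any other simple curve, of genus $g$ and class $B$, has non-negative index, so $g-1-K_Y\cdot B\geq0$. Adjunction gives
\[B^2\geq2g-2-K_Y\cdot B\geq g-1.\]
If $B^2\geq0$, then $\Omega_0\cdot B\geq0$ by the light cone lemma. Otherwise $B^2=K_Y\cdot B=-1$. Since $B$ is non-negative on the chains, it comes from an exceptional tuple, by Lemma \ref{classes}. By (\ref{mono}),
\[T(A)-\sum_kv_{Q_k}(\eta,\eta)\geq[\Omega]\cdot B>0.\]
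So (\ref{ineq}) holds for this tuple, and it says that $\Omega_0\cdot B\geq0$. This proves the claim. By Theorem \ref{facts}(a), $\Omega_0$ is non-negative on all symplectic exceptional spheres.

Now put
\[\Omega_\lambda=\lambda\Omega_0+(1-\lambda)[\Omega]=[\omega]+\sum_k[P_k'],\qquad P'_k=\lambda\Delta_k+(1-\lambda)P_k.\]
This class has positive square and is positive on $[\Omega]$, on the exceptional spheres and on the chains. By Theorem \ref{facts}(b) and (c), it contains a symplectic form for which the chains, after a smooth isotopy, are symplectic. Their areas are the edge lengths of the $P'_k$, and $P_k'\subset\Delta(\lambda\alpha_k,\lambda\beta_k)$. Blowing down the chains gives a symplectic manifold $(X',\omega')$ that contains the required pin-ellipsoids.

By Section \ref{blowup}, the identification of the complements of the chains extends to a diffeomorphism $X'\to X$. It takes $[\omega']$ to $[\omega]$, because the two classes agree on $Z$. By Theorem \ref{facts}(b), $(X',\omega')$ is symplectomorphic to $(X,\omega)$.
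\end{proof}

For a single pin-ellipsoid, (\ref{ineq}) can be checked by counting. If at least $\chi(A)$ points of $\rho(A)\cap\R^2_{\geq0}$ satisfy $\alpha i+\beta j\leq T$, then one of them lies in any $Q$ with $m(Q)<\chi(A)$, and so $v_Q(\alpha,\beta)\leq T$.

We count these points column by column. Put $V=p^2\alpha\beta$. In a given coset, the column with first coordinate $i$, where $0\leq i\leq T/\alpha$, contributes
\begin{equation}\label{column}
\big\lfloor\alpha(T-i\alpha)/V-\varphi_i\big\rfloor+1
\end{equation}
points. Here $\varphi_i\in[0,1)$ depends only on $i$ and the coset. Summing an arithmetic progression gives, for $T\geq0$,
\begin{equation}\label{F}
F(\alpha):=\sum_{0\leq i\leq T/\alpha}\alpha(T-i\alpha)=\frac{T^2}2+\frac{\alpha T}2+\frac{\alpha^2}2\theta(1-\theta),
\end{equation}
where $\theta$ is the fractional part of $T/\alpha$.

\begin{Theorem}\label{stability}
Let $(X,\omega)$ be rational and contain a Lagrangian $L_{p,q}$. There is a number $\alpha_0$ such that, for $\max\{\alpha,\beta\}\geq\alpha_0$, the pin-ellipsoid $E_{p,q}(\alpha,\beta)$ embeds symplectically in $X$ if and only if $p^2\alpha\beta<[\omega]^2$.
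\end{Theorem}

\begin{proof}
The volume condition is necessary. By symmetry and scaling, it remains to verify the hypothesis of Proposition \ref{suf} when $p^2\alpha\beta=V:=[\omega]^2$ and $\alpha$ is large. Fix an embedded $E_{p,q}(2\eta,2\eta)$, and let $(A,Q)$ be exceptional with $T=T(A)\geq v_Q(\eta,\eta)$.

If $T<\eta$, then $Q$ has a vertex with $i+j<1$. This vertex is the origin, so $v_Q(\alpha,\beta)=0\leq T$.

Suppose that $T\geq\eta$. The intersection form is negative definite on $[\omega]^\perp$, so the function $A'\mapsto A'^2-K\cdot A'$ is bounded above there. Also, $\varepsilon$ takes finitely many values. Hence
\[\chi(A)\leq\frac{T^2}{2V}+c\,(T+1),\]
with $c$ independent of $A$, $\alpha$ and $\beta$. By (\ref{column}) and (\ref{F}), the number of points of $\rho(A)\cap\R^2_{\geq0}$ with $\alpha i+\beta j\leq T$ is at least
\[\frac{T^2}{2V}+\frac{\alpha T}{2V}-\frac T\alpha-1.\]
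Once $\alpha$ is large, this exceeds $\chi(A)$ for all $T\geq\eta$ simultaneously. So (\ref{ineq}) holds.
\end{proof}

\subsection{In $\C P^2$.}

We return to the notation of Theorem A. Recall that the $p_k$ are pairwise coprime and are not divisible by $3$. For $k\leq3$, the Markov equation gives
\[p_{k+1}^2+p_{k+2}^2\equiv3D\equiv p_kq_k\,p_{k+2}^2\pmod{p_k^2}.\]
So $S_k(n)$ is the part in the quadrant of a coset of $M_k$. We denote this coset by $\bar\rho_k(n)$. It is additive in $n$, and $\bar\rho_k(3D)$ is the coset of $(1,1)$.

\begin{lemma}\label{RR}
Let $n>-3D$ and $T=n/D$. Then
\[R(n)=1+\tfrac12T(T+3)+\sum_{k=1}^3\varepsilon_k(\bar\rho_k(n)).\]
\end{lemma}

\begin{proof}
Consider the triangle $\{x\in\R^3_{\geq0}:\sum_kp_k^2x_k=n\}$. It has lattice area $T^2/2$ and affine perimeter $n\sum_kp_k^2/D^2=3T$. Near its $k$-th vertex, the coordinates $(x_{k+2},x_{k+1})$ identify it with the quadrant, and its integer points with $S_k(n)$.

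For large $n$, the convex hull of the integer points is obtained by cutting off the three corners along the polygons $Q_k=\operatorname{conv}S_k(n)$. These have $m(Q_k)=0$, and Pick's theorem for the convex hull is exactly the stated formula.

The right-hand side of the formula is a quasi-polynomial in $n$. The generating function $\prod_k(1-t^{p_k^2})^{-1}$ of $R$ is rational of degree $-3D$, so $R$ agrees with a quasi-polynomial for all $n>-3D$. The formula therefore holds in this whole range.
\end{proof}

Next we show that the data $(\Lambda,\rho_k,\chi)$ are the same for every embedding.

\begin{lemma}\label{lattice}
Suppose that pin-ellipsoids of types $(p_k,q_k)$, $k\in I$, are disjointly embedded in $\C P^2$, and let $\Pi=\prod_{k\in I}p_k$. Then $T$ is an isomorphism from $\Lambda$ to $\frac1\Pi\Z$. The class $A$ with $T(A)=n/D\geq0$ has $\rho_k(A)=\bar\rho_k(n)$ for $k\in I$, and $\chi(A)=R(n)$.
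\end{lemma}

\begin{proof}
For $A\in\Lambda$, formula (\ref{shift}) gives
\[\chi(A)-\chi(A+K)\equiv3T(A)+\sum_{k\in I}\frac{q_k\,\rho_k(A)}{p_k}\pmod\Z,\]
and the left-hand side is an integer. If $T(A)=0$, coprimality forces $p_k$ to divide $\rho_k(A)$ for each $k$. Then $\rho_k(A)$ is a multiple of $\rho_k(K)$, so $A$ extends over every $E_k$ to a class on $\C P^2$. That class has area zero, so $A=0$. Thus $T$ is injective. The cohomology sequence of the pair $(\C P^2,Z)$ reads
\[0\to H^2(\C P^2;\Z)\to\Lambda\to\bigoplus_{k\in I}\Z/p_k\to0,\]
so the image of $T$ is $\frac1\Pi\Z$.

Let $A_0$ be the generator with $T(A_0)=1/\Pi$, and let $n_0=D/\Pi$. Since $3\Pi A_0=-K$, we have
\[3\Pi\,\rho_k(A_0)=p_kq_k=3\Pi\,\bar\rho_k(n_0)\quad\text{in }\Z/p_k^2,\qquad k\in I.\]
As $3\Pi/p_k$ is prime to $p_k$, it follows that $\bar\rho_k(n_0)$ is prime to $p_k$, and that $\rho_k(A_0)=\bar\rho_k(n_0)+t_kp_kq_k$ for some integer $t_k$.

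For $k\notin I$, the number $p_k$ divides $n_0$, so $\varepsilon_k(\bar\rho_k(n))=0$ for every multiple $n$ of $n_0$. Lemma \ref{RR} and (\ref{shift}) now give
\[\chi(A_0)-R(n_0)\equiv\sum_{k\in I}\frac{t_k\,q_k\,\bar\rho_k(n_0)}{p_k}\pmod\Z.\]
The left-hand side is an integer, so $p_k$ divides $t_k$ for every $k\in I$. Hence $\rho_k(A_0)=\bar\rho_k(n_0)$. The remaining claims follow by additivity and Lemma \ref{RR}.
\end{proof}

\begin{Theorem}\label{criterion}
The union $\bigsqcup_{k\in I}E_{p_k,q_k}(\lambda\alpha_k,\lambda\beta_k)$ embeds symplectically in $\C P^2$ for every $\lambda<1$ if and only if $\sum_{k\in I}c^{k,n}_{l_k}\leq n/D$ whenever $\sum_{k\in I}l_k<R(n)$ and $n$ is divisible by $p_k$ for all $k\notin I$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lattice}, the admissible integers $n\geq0$ correspond to the classes in $\Lambda$ of non-negative area.

Suppose that the embeddings exist. Let $Q_k$ be the convex hull of the points of $S_k(n)$ with $\alpha_ki+\beta_kj\geq c^{k,n}_{l_k}$. Then $m(Q_k)\leq l_k$ and $v_{Q_k}(\alpha_k,\beta_k)=c^{k,n}_{l_k}$. As $K\cdot[\omega]=-3$, Proposition \ref{nec} applies, and letting $\lambda\to1$ gives the inequality.

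Conversely, assume the inequalities. Put $V_k=p_k^2\alpha_k\beta_k$ and $V=\sum_kV_k$. We have $R(n)\sim(n/D)^2/2$ as $n\to\infty$, and $c^{k,n}_l\sim\sqrt{2V_kl}$ as $l\to\infty$, uniformly in $n$. Taking $l_k=\lfloor(R(n)-1)V_k/V\rfloor$ and letting $n\to\infty$ gives $V\leq1$.

Small disjoint pin-ellipsoids of the given types exist: for $k\leq3$ they sit at the vertices of Vianna's almost toric triangle \cite{Vi,ABEHS}, and for $k\geq4$ they lie in Darboux balls. Let $(A,(Q_k))$ be an exceptional tuple with $T(A)=n/D\geq0$, and put $l_k=m(Q_k)$. Then $\sum_kl_k=R(n)-1$. Among any $l_k+1$ points of $S_k(n)$, one lies in $Q_k$, so $v_{Q_k}(\alpha_k,\beta_k)\leq c^{k,n}_{l_k}$. Thus (\ref{ineq}) holds, and Proposition \ref{suf} gives the embeddings.
\end{proof}

\begin{remark}
Take $I=\{1,2\}$, $n=p_3^2$ and $l_1=l_2=0$. Then $(1,0)\in S_1(n)$ and $(0,1)\in S_2(n)$. For pin-balls $E_{p_k,q_k}(\alpha_k,\alpha_k)$ with $p_1,p_2\geq2$, the theorem gives $\alpha_1+\alpha_2\leq p_3/(p_1p_2)$. This is the obstruction in the Two Pin-Ball Theorem of \cite{ABEHS}.
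\end{remark}

\section{Beyond the Markov staircases.}\label{s3}

From now on $(p,q)=(p_1,q_1)$, with $p\geq2$ and $0<q<p$. We write $\sigma=\sigma_p$, so that $p^2\sigma(3-\sigma)=1$ and $2<\sigma<3$. The following is asked in \cite[Section 1.5]{ABEHS}.

\begin{prob}
Does $E_{p,q}(\alpha,\beta)$ fully fill $\C P^2$ whenever the ratio $\alpha/\beta$ is large enough or small enough?
\end{prob}

For $d\in\Z$, put $T=d/p$, $S_d=S_1(p_2p_3d)$ and $h(d)=R(p_2p_3d)$, and let
\[N_d(\alpha,\beta)=\#\{(i,j)\in S_d:\alpha i+\beta j\leq T\}.\]
Write $\overline\A$ for the closure of $\A_{p,q}$ in $\R^2_{>0}$. It consists of the points $(\alpha,\beta)$ with $\lambda(\alpha,\beta)\in\A_{p,q}$ for all $\lambda<1$. For $I=\{1\}$, Theorem \ref{criterion} says that
\begin{equation}\label{count}
(\alpha,\beta)\in\overline\A\iff N_d(\alpha,\beta)\geq h(d)\text{ for all }d\geq0.
\end{equation}
Each of these inequalities is a closed condition. Let $\rho$ be the coset containing $S_d$. By Lemmas \ref{pick} and \ref{RR}, for $d\geq1$ we have
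\begin{equation}\label{rec}
h(d)-h(d-3p)=3T-\frac{x_\rho+y_\rho}{p^2}+1-\delta_\rho.
\end{equation}

\begin{lemma}\label{axes}
Let $d\geq1$, and let $\alpha,\beta>0$ satisfy $1/\alpha+1/\beta\geq3p^2$. Then at least $h(d)-h(d-3p)$ of the points counted by $N_d(\alpha,\beta)$ lie on the coordinate axes.
\end{lemma}

\begin{proof}
The two axes contain more than $(T/\alpha-x_\rho)/p^2$ and more than $(T/\beta-y_\rho)/p^2$ such points respectively. The sum of the two counts therefore exceeds $3T-(x_\rho+y_\rho)/p^2$. This is an integer by (\ref{rec}), so the sum exceeds it by at least $1$. The origin has been counted twice exactly when $\rho=0$.
\end{proof}

The next proposition constructs the embeddings we need. It is the lattice version of the role played by a nodal cubic when $p=1$; compare \cite{Ev2}, and \cite{CGLS} for the triangles with irrational slope.

\begin{proposition}\label{construct}
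Let $\kappa=10p^2-pq$. The set $\overline\A$ contains
\begin{enumerate}
\item[(a)] the points $(\alpha,3-\alpha)$ with $\sigma\leq\alpha<3$, and
\item[(b)] the point $\big(\kappa/(3p^2),\,3/\kappa\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $N_0=1=h(0)$, and $N_d=0=h(d)$ for $d<0$. By (\ref{count}) and induction, it suffices to prove $N_d-N_{d-3p}\geq h(d)-h(d-3p)$ for $d\geq1$. Note that $(1,1)$ and $(0,\kappa)$ both belong to $S_{3p}$.

(a) Here $\alpha+\beta=3$, so translation by $(1,1)$ shows that $N_d-N_{d-3p}$ counts the points on the axes. Since $\alpha\geq\sigma$, we have $p^2\alpha\beta\leq1$. Hence $1/\alpha+1/\beta=3/(\alpha\beta)\geq3p^2$, and Lemma \ref{axes} applies.

(b) Here $\kappa\beta=3$, so translation by $(0,\kappa)$ shows that $N_d-N_{d-3p}$ counts the points with $j<\kappa$. Put $\beta'=\alpha/(\kappa-1)$. Then $1/\alpha+1/\beta'=3p^2$. Also $\beta'\geq\beta$, because $\alpha>3>(\kappa-1)\beta$.

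Consider the points on the axes that are counted by $N_d(\alpha,\beta')$. Keep those with $j=0$. Replace a point $(0,j)$ with $j\geq1$ by $(t,j')$, where $j=t(\kappa-1)+j'$ and $1\leq j'\leq\kappa-1$. The new point is in $S_d$, since $(1,1-\kappa)\in M$, and it satisfies
\[\alpha t+\beta j'\leq\beta'j\leq T.\]
This is an injection into the points with $j<\kappa$ counted by $N_d(\alpha,\beta)$. Lemma \ref{axes}, applied to $(\alpha,\beta')$, finishes the proof.
\end{proof}

We can now answer the Question.

\begin{Theorem}\label{four}
If $\max\{\alpha,\beta\}\geq4$, then $(\alpha,\beta)\in\A_{p,q}$ if and only if $p^2\alpha\beta<1$.
\end{Theorem}

\begin{proof}
By symmetry and scaling, it suffices to show that $(\alpha,\beta)\in\overline\A$ when $\alpha\geq4$ and $p^2\alpha\beta=1$. Since $(\sigma,3-\sigma)\in\overline\A$, it is enough to prove $N_d(\alpha,\beta)\geq N_d(\sigma,3-\sigma)$ for all $d\geq0$.

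Write $T=\sigma(k+\theta)$ with $k\in\Z_{\geq0}$ and $0\leq\theta<1$. Only the columns $i=0,\dots,k$ contribute to either count, and we use (\ref{column}) with $V=1$. The $i$-th column contributes at most $\sigma(T-i\sigma)-\varphi_i+1$ to $N_d(\sigma,3-\sigma)$. It contributes at least $\max\{\alpha(T-i\alpha),0\}-\varphi_i$ to $N_d(\alpha,\beta)$, and strictly more than this when $i=0$. Therefore
\[N_d(\alpha,\beta)-N_d(\sigma,3-\sigma)>F(\alpha)-F(\sigma)-k-1.\]
The left-hand side is an integer, so it remains to show that $F(\alpha)-F(\sigma)\geq k$.

For $k=0$, this difference is $(\alpha-\sigma)T\geq0$. For $k\geq1$, formula (\ref{F}) and $2<\sigma<3$ give
\begin{align*}
F(\alpha)-F(\sigma)&\geq\tfrac12(4-\sigma)\sigma(k+\theta)-\tfrac12\sigma^2\theta(1-\theta)\\
&=\tfrac12(4-\sigma)\sigma k+\tfrac12(\sigma\theta-\sigma+2)^2-\tfrac12(\sigma-2)^2\\
&\geq\tfrac32k-\tfrac12\geq k.\qedhere
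\end{align*}
\end{proof}

\begin{remark}
The threshold is close to optimal. Take $(p_1,p_2,p_3)=(29,2,5)$, so that $q=7$, and take $d=107$. The equation $841x_1+4x_2+25x_3=1070$ has $11$ solutions with $x_1=0$ and $3$ with $x_1=1$, so $h(107)=14$. The points of $S_{107}$ with $i=0$ have $j\equiv688\pmod{841}$, and the fourteenth has $j=11621$. So $(\alpha,\beta)\notin\overline\A$ if both $\alpha$ and $11621\beta$ exceed $107/29$. This happens at the point of the curve $p^2\alpha\beta=1$ with $\alpha=3.74$.
\end{remark}

We turn to the step that follows the staircase.

\begin{Theorem}\label{firststep}
Let $\kappa=10p^2-pq$ and $\sigma\leq\alpha\leq\kappa/(3p^2)$. Then $(\alpha,\beta)\in\overline\A$ if and only if $\beta\leq\max\{3-\alpha,3/\kappa\}$.
\end{Theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{construct}. For necessity, suppose that $\alpha+\beta>3$ and $\kappa\beta>3$. Take $d=3p$, for which $T=3$ and $h(d)=10$ by Lemma \ref{RR}. Since $2\alpha>3$, $\alpha+\beta>3$ and $(1,0)\notin S_{3p}$, every point counted by $N_{3p}$ has $i=0$. It also has $j\equiv-pq\pmod{p^2}$ and $j<\kappa$. There are only nine such points, so (\ref{count}) fails.
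\end{proof}

In particular, the boundary of $\A_{p,q}$ has no vertical drop at $\alpha=\sigma_p$, which settles the alternative left open in the remarks after the Staircase Theorem of \cite{ABEHS}. It remains to show that no further staircase occurs.

\begin{Theorem}\label{finite}
There is a number $d_0$, depending on $(p,q)$, with the following property. A point with $\alpha\geq\sigma$ and $p^2\alpha\beta\leq1$ lies in $\overline\A$ if and only if $N_d(\alpha,\beta)\geq h(d)$ for all $d\leq d_0$. Consequently, over $\alpha\geq\sigma$ the upper boundary of $\A_{p,q}$ consists of finitely many line segments and arcs of the curve $p^2\alpha\beta=1$.
\end{Theorem}

\begin{proof}
By Theorem \ref{four} and the proof of Theorem \ref{firststep}, we need only consider $3+\tau\leq\alpha\leq4$, where $\tau=\kappa/(3p^2)-3>0$. Over this interval the upper boundary satisfies $\beta\geq1/(4p^2)$. In that region each inequality $N_d\geq h(d)$ defines a finite union of polygons, so the second statement follows from the first.

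Suppose that no $d_0$ exists. Then there is a sequence of points $(\alpha,\beta)\notin\overline\A$, with $3+\tau\leq\alpha\leq4$ and $p^2\alpha\beta\leq1$, such that each single inequality $N_d\geq h(d)$ eventually holds along the sequence. We suppress the index of the sequence.

\emph{Step 1: the limit point.} By Proposition \ref{suf}, each point comes with an exceptional pair $(A,Q)$, of area $T=d/p\geq0$, such that $v:=v_Q(\alpha,\beta)>T$. Then $N_d(\alpha,\beta)\leq m(Q)<h(d)$, so $T\to\infty$. By (\ref{products}), being exceptional means that
\begin{equation}\label{exc}
2a(Q)=T^2+1,\qquad\ell(Q)=1-3T+\frac{x_Q+y_Q}{p^2}.
\end{equation}
The triangle $\alpha x+\beta y<v$ lies outside $Q$, so $T^2<v^2\leq p^2\alpha\beta\,(T^2+1)$. Hence $p^2\alpha\beta\to1$. After passing to a subsequence, the points converge to some $(\alpha_*,\beta_*)$ with $p^2\alpha_*\beta_*=1$. This limit satisfies every inequality in (\ref{count}).

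Increasing $\beta$ can only increase $v$, so from now on we assume that $p^2\alpha\beta=1$ along the sequence. All implied constants below are independent of the index.

\emph{Step 2: $\Gamma_Q$ is close to a line.} For $0\leq x\leq x_Q$, let $f(x)$ be the value of $\alpha x+\beta y-v$ at the point of $\Gamma_Q$ with abscissa $x$. The function $f$ is convex and non-negative. By (\ref{exc}), the region of the quadrant between $\Gamma_Q$ and the line $\alpha x+\beta y=v$ has Euclidean area $p^2(T^2+1-v^2)/2<p^2/2$. Its part with $0\leq y\leq1$ is a trapezoid with base $x_Q-v/\alpha$. Therefore
\[v/\alpha\leq x_Q\leq v/\alpha+p^2,\qquad\int_0^{x_Q}f=O(1).\]
By convexity, $f\geq f(x)$ on the whole of $[0,x]$ or on the whole of $[x,x_Q]$. Hence $f(x)=O\big(1/\min\{x,x_Q-x\}\big)$.

\emph{Step 3: a long edge.} From (\ref{exc}), $x_Q\geq v/\alpha$ and $y_Q\geq v/\beta$, we get
\[\ell(Q)>(\alpha+\beta-3)T>\tau T.\]
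So $\Gamma_Q$ consists of more than $\tau T$ primitive lattice segments. Their widths are positive integers with sum $x_Q=O(T)$. Discard the segments of width greater than $2x_Q/(\tau T)$, and those whose projection comes within $\tau T/8$ of an end of $[0,x_Q]$. At least $\tau T/4-2$ segments remain. They have bounded width and $f=O(1/T)$ on them, so their direction vectors lie in a fixed finite set.

After passing to a subsequence, one fixed vector $e\in M$ occurs at least $cT$ times among them, for some $c>0$. These segments lie on a single edge of $Q$. Let $f_0$ be the affine function that agrees with $f$ on this edge. It is $O(1/T)$ at two points at distance at least $cT$. So it is $O(1/T)$ on all of $[0,x_Q]$, and its slope tends to $0$. In particular, $\alpha_*x+\beta_*y$ vanishes on $e$.

\emph{Step 4: the long edge is almost all of $\Gamma_Q$.} Every vertex of $Q$ off this edge lies on a higher lattice line parallel to $e$. At such a vertex $f-f_0\geq c'$, for a constant $c'>0$. Suppose that the edge ends at $x_1<x_Q$. The function $f-f_0$ is convex and non-negative, and it vanishes at $x_1$. Hence
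\[\frac{c'}2(x_Q-x_1)\leq\int_0^{x_Q}(f-f_0)=O(1).\]
The same argument applies at the other end. So the edge runs from a point with $x=O(1)$ to a point with $y=O(1)$, and $\alpha x+\beta y=v+O(1/T)$ along it. For large $T$ it therefore contains a point $(x,y)$ with $\alpha x=\beta y$. At this point,
\[T<v\leq\alpha x+\beta y=2\sqrt{\alpha\beta xy}=2\sqrt{\alpha_*\beta_*xy}\leq\alpha_*x+\beta_*y=v_Q(\alpha_*,\beta_*).\]
The last equality holds because $(\alpha_*,\beta_*)$ is normal to the edge. It follows that $N_d(\alpha_*,\beta_*)\leq m(Q)<h(d)$, which contradicts Step 1.
\end{proof}

The range $\beta\geq\sigma_p$ is covered by exchanging $\alpha$ with $\beta$ and $q$ with $p-q$.

\end{document}
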